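\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,framed,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\FN}[1]{\|#1\|_{\mathrm F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tp}{^{\mathsf T}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\off}{off}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\poly}{poly}

\begin{document}

\title{\bf Approximation Schemes for Nearest Low-Rank\\ Correlation Matrices and Euclidean Distance Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
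\maketitle

\begin{abstract}
We study two classical matrix nearness problems with a rank constraint. The \emph{nearest low-rank correlation matrix} problem asks for $n$ unit vectors in $\R^k$ whose inner products best fit a given matrix in least squares. \emph{Multidimensional scaling with squared stress} (SSTRESS) asks for $n$ points in $\R^k$ whose squared distances best fit a given matrix. Many numerical methods have been developed for both problems. To our knowledge, no polynomial-time algorithm with a bounded approximation ratio was known for either of them when $k$ is part of the input.

We give an efficient polynomial-time approximation scheme for both. For every input matrix, every $k$ and every $\eps>0$, a randomized algorithm returns a solution in dimension $k$ whose error is at most $1+\eps$ times the optimum, in time $2^{\poly(1/\eps)}\poly(n)$. The rank is not increased, and the running time has no exponential dependence on $k$. For correlation matrices, a running time polynomial in $1/\eps$ would put NP in BPP. We also give a deterministic $(2+\sqrt2)$-approximation that solves a single convex program.
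\end{abstract}

\section{Introduction}

Replacing a matrix by one of low rank is a basic step in statistics and scientific computing. When there are no further constraints, the singular value decomposition gives the best replacement. In many applications, however, the approximation has to be of a particular kind. A $k$-factor model of interest rates needs a correlation matrix of rank $k$~\cite{RJ,ZW}. A map of objects, drawn from their dissimilarities, needs the distance matrix of a configuration in $\R^k$~\cite{Tor,TYL}.

In both examples the diagonal of the Gram matrix has a special role. It is prescribed in the first example. In the second, each diagonal entry enters a whole row and column of distances. Truncating an eigendecomposition shortens the vectors, and restoring their lengths disturbs all the other entries. The question is whether one can nevertheless compete with the global optimum in polynomial time. We now state it precisely.

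Let $1\le k<n$. Given a symmetric $C\in\R^{n\times n}$, the nearest low-rank correlation matrix problem is
\begin{equation}\label{eq:corr}
\min\Big\{\sum_{i,j}\big(C_{ij}-\ip{z_i}{z_j}\big)^2\ :\ z_1,\dots,z_n\in\R^k,\ \|z_i\|=1\Big\}.
\end{equation}
Given a symmetric $D\in\R^{n\times n}$, the SSTRESS problem, also called the nearest Euclidean distance matrix problem with embedding dimension $k$, is
\begin{equation}\label{eq:sstress}
\min\Big\{\sum_{i,j}\big(D_{ij}-\|z_i-z_j\|^2\big)^2\ :\ z_1,\dots,z_n\in\R^k\Big\}.
\end{equation}
Nothing else is assumed about $C$ or $D$. An algorithm has \emph{approximation ratio} $\alpha$ if it returns a feasible solution whose objective is at most $\alpha$ times the minimum. Such a guarantee is most demanding when the data fit the model well, which is the case of interest in applications.

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|c|c|c|c|}
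\hline
\textbf{Reference}&\textbf{Problem}&\textbf{Dimension}&\textbf{Method}&\textbf{Guarantee}\\ \hline
\cite{ZW,PG,GP,GS,LQ}&\eqref{eq:corr}&any $k$&dual or local&local, or a posteriori\\ \hline
\cite{TYL,QY}&\eqref{eq:sstress}&any $k$&dual or local&local, or a posteriori\\ \hline
\cite{GG,KS}&\eqref{eq:corr}, $\pm1$ entries&$k=1$&sampling&$1+\eps$\\ \hline
Theorem~\ref{thm:const}&\eqref{eq:corr} and \eqref{eq:sstress}&any $k$&one convex program&$2+\sqrt2$\\ \hline
Theorem~\ref{thm:main}&\eqref{eq:corr} and \eqref{eq:sstress}&any $k$&$2^{\poly(1/\eps)}$ convex programs&$1+\eps$\\ \hline
\end{tabular}
\caption{\footnotesize Methods that return a solution in the prescribed dimension $k$. Numerical guarantees are ratios to the global minimum of the squared error.}
\label{tab:sum}
\end{table}

\subsection{Prior Work}

Without the rank constraint both problems are convex and well understood~\cite{Hig,GM}. With it, problem~\eqref{eq:corr} has been attacked by truncating an eigendecomposition and rescaling~\cite{RJ}, by Lagrangian duality~\cite{ZW}, by majorization~\cite{PG,GS}, by optimization on manifolds~\cite{GP}, and by semismooth Newton methods~\cite{LQ}. The guarantees in this literature concern convergence to stationary points, or certify a solution after the fact when there happens to be no duality gap.

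Two related problems have worst-case guarantees. For $k=1$ and entries $\pm1$, problem~\eqref{eq:corr} is correlation clustering with two clusters, which has approximation schemes~\cite{GG,KS}. For maximizing a positive semidefinite linear functional over correlation matrices of rank $k$, the ratio $1-\Theta(1/k)$ is achieved in~\cite{BOV}. The latter result does not bound the approximation error relative to its minimum.

Problem~\eqref{eq:sstress} is the objective of ALSCAL~\cite{TYL}; see~\cite{QY} for dual and penalty methods. Classical scaling~\cite{Tor} minimizes a different objective, and its failures under~\eqref{eq:sstress} are analyzed in~\cite{SVRG}. For exact distance data, the local minima of~\eqref{eq:sstress} in a larger dimension are studied in~\cite{CMRB}. Additive approximation schemes in fixed dimension are known for the loss on unsquared distances~\cite{ABH}, which is a different problem.

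Our proofs use several known ideas. The relaxation is the convex envelope of the squared Frobenius norm on matrices of rank $k$~\cite{AFS,LO,GRG,BCP}. Separating the top of the spectrum from the tail by a matrix Pythagorean identity, and bounding the effect of a random projection by second moments, are techniques from dimensionality reduction for $k$-means~\cite{DFKVV,BZMD,CEMMP}. Projecting vectors at random and renormalizing them is the rounding of~\cite{BOV}. Our branching terminates by an energy increment, as in the weak regularity lemma~\cite{FK}. Refining a relaxation until independent rounding succeeds is the strategy of~\cite{BRS}.

\subsection{Summary of our Contributions}

Our main result is Theorem~\ref{thm:main}. It gives a randomized $(1+\eps)$-approximation for both~\eqref{eq:corr} and~\eqref{eq:sstress} in time $2^{\poly(1/\eps)}\poly(n)$, with one polynomial in $n$ for all $k$ and $\eps$. In the bit model there is also an additive error $\gamma>0$, which enters the running time through $\log(1/\gamma)$. For~\eqref{eq:corr} the dependence on $1/\eps$ cannot be polynomial unless $\mathrm{NP}\subseteq\mathrm{BPP}$, already for $k=1$.

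Theorem~\ref{thm:const} gives a much simpler deterministic algorithm with ratio $2+\sqrt2$. It also shows that the value of the convex relaxation is always within this factor of the optimum. Theorem~\ref{thm:proj} shows that the same relaxation can be rounded with almost no loss when the relevant eigenvalues are small compared with the error. Table~\ref{tab:sum} compares these results with earlier work.

\section{Linear Algebraic Formulation and our Approach}

\subsection{Linear Algebraic Formulation of the Two Problems}

Let $Z\in\R^{n\times k}$ have rows $z_1,\dots,z_n$. Both objectives are functions of the Gram matrix $ZZ\tp$.

\begin{definition}\label{def:prob}
\textsc{[The fitting problem]} Put $f(X)=\FN{\cA X-C}^2$, where the linear map $\cA$ and the convex set $\cK$ are as follows.
\begin{itemize}
\item For~\eqref{eq:corr}, $\cA$ is the identity and $\cK=\{X\succeq0:\diag X=\one\}$.
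\item For~\eqref{eq:sstress}, $(\cA X)_{ij}=X_{ij}-(X_{ii}+X_{jj})/2$, $C=-D/2$, and $\cK=\{X\succeq0:X\one=0\}$.
\end{itemize}
Let $X^*$ minimize $f$ over $\{X\in\cK:\rank X\le k\}$, and let $\OPT=f(X^*)$.
\end{definition}

The objective of~\eqref{eq:corr} is $f(ZZ\tp)$, and that of~\eqref{eq:sstress} is $4f(ZZ\tp)$. Centering a configuration does not change its distances. Thus $\OPT$ is the minimum of $f(ZZ\tp)$ over feasible $Z$ in both cases. We use three properties.
\begin{description}
\item[(P1)] If $H$ is symmetric with zero diagonal, then $\cA H=H$.
\item[(P2)] If $X,Y\in\cK$, then $\FN{\cA(X-Y)}\ge\FN{X-Y}$.
\item[(P3)] If $Z\in\R^{n\times k}$ and $\diag(ZZ\tp)=\diag X$ for some $X\in\cK$, then $Z$ is feasible.
\end{description}
Only (P2) for SSTRESS needs an argument. Let $H=X-Y$ and $d=\diag H$. Then $\cA H=H-(d\one\tp+\one d\tp)/2$, and the two terms are orthogonal because $H\one=0$. Property (P2) also shows that $f$ is coercive on $\cK$, so the minima below are attained.

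\subsection{Our Approach}

We compute a matrix $X\in\cK$ of unrestricted rank and replace it by a random $ZZ\tp$ with the same diagonal. If $\E ZZ\tp$ is close to $X$, then (P1) gives
\[
\E f(ZZ\tp)\approx f(X)+\E\FN{ZZ\tp-X}^2 .
\]
On the other hand, if $X$ minimizes $f$ over a convex set containing $X^*$, then
\[
\OPT\ge f(X)+\FN{X^*-X}^2 .
\]
So it suffices to make the variance of the rounding as small as the distance that the optimal solution has to travel from $X$.

The variance depends on how the eigenvalues beyond the $k$-th are absorbed into the first $k$ columns. We use three methods.
\begin{enumerate}
\item Eigenvalues that are much smaller than the resulting column norms are replaced by independent noise in the rows (Section~\ref{sec:signs}).
\item Groups of nearly equal eigenvalues that are small compared with the error are compressed by random projections (Section~\ref{sec:proj}).
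\item Each of the remaining eigenvalues, of which there are only boundedly many, is mixed into a \emph{plateau}, a long run of nearly equal eigenvalues among the first $k$ (Section~\ref{sec:scheme}).
\end{enumerate}
In the first two cases the convex envelope pays for the variance. In the third it does not, and we branch on the values of $X^*$ on a subspace of bounded dimension. The subspace has bounded dimension because it consists of the moderate eigenvalues below the lowest plateau. Lemma~\ref{lem:lower} shows that, once these values are known, $X^*$ must pay as much as our rounding does. This lemma and the matching rounding are what remove the exponential dependence on $k$.

\section{Preliminaries}

\paragraph{Basic Notation.}
For a matrix $G$ we write $G_{(i)}$ for row $i$, $G^{(a)}$ for column $a$, and $\|G\|_2$ for the spectral norm. The matrix $\off(H)$ is $H$ with its diagonal set to zero. We write $x_+=\max(x,0)$, and apply this to symmetric matrices through their eigenvalues. For $X\succeq0$ we denote the eigenvalues by $\lambda_1\ge\dots\ge\lambda_n$, orthonormal eigenvectors by $u_i$, and put $v_i=\sqrt{\lambda_i}\,u_i$. For an index set $I$, the matrices $U_I$ and $V_I$ have these vectors as columns. Constants in $O(\cdot)$ are absolute. In the proofs, $\eps$ is smaller than a suitable absolute constant and $1/\eps$ is an integer.

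\paragraph{Eigenvalue inequalities.}
We use the following facts about symmetric matrices $A,B$ of the same order; see~\cite{Bha}. Arrows indicate the order in which eigenvalues are listed.
\begin{itemize}
\item (Hoffman--Wielandt) $\|\lambda^\downarrow(A)-\lambda^\downarrow(B)\|\le\FN{A-B}$. Equivalently, $\ip AB\le\ip{\lambda^\downarrow(A)}{\lambda^\downarrow(B)}$.
\item (Ky Fan) If $U$ has $r$ orthonormal columns, then $\tr(U\tp AU)$ is at least the sum of the $r$ smallest eigenvalues of $A$.
\item (Lidskii) $\lambda(A+B)$ majorizes $\lambda^\downarrow(A)+\lambda^\uparrow(B)$. Hence $\tr g(A+B)\ge\sum_a g\big(\lambda_a^\downarrow(A)+\lambda_a^\uparrow(B)\big)$ for convex $g$.
\end{itemize}

\paragraph{Random projections.}
Let $\Pi$ project onto a uniformly random $r$-dimensional subspace of $\R^d$, where $1\le r<d$. Then $\E\Pi=(r/d)I$ and $\FN{\Pi-\E\Pi}^2=r(1-r/d)$. For a unit vector $x$, the variable $x\tp\Pi x$ has the $\mathrm{Beta}(r/2,(d-r)/2)$ distribution, so its variance is at most $2r/d^2$.

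\paragraph{Model of computation.}
In the main text, convex programs and eigendecompositions are solved exactly. The last part of the Appendix explains how to work with finite precision.

\begin{lemma}[Pythagorean inequality]\label{lem:pyth}
If $X$ minimizes $f$ over a convex set $\cC\subseteq\cK$, then $f(Y)\ge f(X)+\FN{Y-X}^2$ for all $Y\in\cC$.
\end{lemma}
\begin{proof}
We have $f(Y)=f(X)+2\ip{\cA X-C}{\cA(Y-X)}+\FN{\cA(Y-X)}^2$. The middle term is nonnegative by optimality, and (P2) bounds the last.
\end{proof}

\subsection{The Convex Envelope}

For $X\succeq0$ let
\[
t(X)=\sum_{i>k}\lambda_i,\qquad \sigma(X)^2=\sum_{i>k}\lambda_i^2 .
\]
The \emph{water level} $\tau(X)$ is the largest $\tau$ with $\sum_{i\le k}(\tau-\lambda_i)_+=t(X)$. It is the level reached when the tail of the spectrum is poured over the first $k$ eigenvalues. In particular $\tau\ge\lambda_k$, with strict inequality if $t>0$. Define
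\[
\Gamma(X)=\sum_{i=1}^n\lambda_i(\tau-\lambda_i)_+,\qquad F(X)=f(X)+\Gamma(X).
\]
The function $\FN X^2+\Gamma(X)$ is the squared $k$-support norm of the spectrum~\cite{AFS}. We prove the facts we need in the Appendix.

\begin{lemma}\label{lem:env}
The function $F$ is convex on $\cK$, and $\Gamma(X)=0$ if $\rank X\le k$. Moreover, with $w_i=(\tau-\lambda_i)_+$,
\[
\sum_{i\le k}(2\lambda_iw_i+w_i^2)=\Gamma+\sigma^2,\qquad \sigma^2\le\tau t\le\Gamma .
\]
\end{lemma}

\subsection{Restoring the Diagonal}

Our first procedure lengthens the rows of a factor without changing the expected inner products between different rows.

\begin{definition}\label{def:complete}
Let $X\in\cK$ and $G\in\R^{n\times k}$ satisfy $r_i:=X_{ii}-\|G_{(i)}\|^2\ge0$ for all $i$. Let $w_1,\dots,w_k\ge0$ have sum $\sum_ir_i$. The procedure $\mathrm{Complete}(X,G,w)$ returns $G$ if this sum is zero. Otherwise, independently for each row $i$, it picks a column $a$ with probability proportional to $w_a$. It replaces $G_{ia}$ by $\pm\sqrt{G_{ia}^2+r_i}$, with the sign chosen at random so that the mean is $G_{ia}$.
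\end{definition}

\begin{lemma}\label{lem:complete}
The output $Z$ of $\mathrm{Complete}(X,G,w)$ is feasible, and
\[
\E f(ZZ\tp)\le\FN{\cA X-C+\off(GG\tp-X)}^2+\sum_a\big(2\|G^{(a)}\|^2w_a+w_a^2\big).
\]
\end{lemma}

We will also start from factors whose rows have the intended lengths only on average.

\begin{definition}\label{def:factor}
A \emph{random factor} of $X\in\cK$ is a random $G\in\R^{n\times k}$ with $\E GG\tp\preceq X$, together with deterministic weights $w_a\ge0$ of sum $\tr(X-\E GG\tp)$. Some columns of $G$ are deterministic, and $w$ is supported on them. The other columns form a matrix $G'$. The parameters of the factor are a deterministic bound $\Lambda\ge\|G'\|_2^2$ and
\begin{align*}
\beta&=\FN{X-\E GG\tp},&\rho&=\E\FN{GG\tp-\E GG\tp}^2,\\
\kappa&=\sum_a\big(2\|G^{(a)}\|^2w_a+w_a^2\big),&\omega&=\sum_i\frac{\Var\|G'_{(i)}\|^2}{\E\|G'_{(i)}\|^2},
\end{align*}
where $0/0=0$. The procedure $\mathrm{Finish}(X,G,w)$ rescales each row of $G'$ to have squared length $\E\|G'_{(i)}\|^2$, using any direction for a zero row, and then applies $\mathrm{Complete}$.
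\end{definition}

Suppose that $G'$ consists of independent blocks with mutually orthogonal column spaces. Then $\Lambda$ may be taken as the largest of the blocks' bounds, $\rho$ is the sum of their values, and $\omega$ is at most the sum of their values.

\begin{lemma}\label{lem:finish}
The output $Z$ of $\mathrm{Finish}(X,G,w)$ is feasible. Conditionally on an event of probability at least $1-\eps$,
\[
\sqrt{\E f(ZZ\tp)}\le\left(\frac{(\sqrt{f(X)}+\beta)^2+\rho}{1-\eps}+\kappa\right)^{1/2}+2\sqrt{\Lambda\omega/\eps}+\omega/\eps .
\]
In particular, the conditional expectation is at most $1+O(\eps)$ whenever
\begin{equation}\label{eq:good}
f(X)+\rho+\kappa\le1+O(\eps),\qquad\beta=O(\eps),\qquad\omega=O(\eps^2),\qquad\Lambda\omega=O(\eps^3).
\end{equation}
\end{lemma}

Both lemmas are proved in the Appendix.

\subsection{Distance to Matrices of Low Rank}

The next lemma bounds the distance from $X$ to a matrix of rank $k$ that agrees with $X$ on a middle part of the spectrum. Its first sum is the cost of absorbing the eigenvalues $\lambda_{k+1},\dots,\lambda_m$ at level $\nu$. The next two terms are the cost of absorbing the rest of the tail.

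\begin{lemma}\label{lem:lower}
Let $X\succeq0$, let $0\le h\le k<m\le n$, and let $0<\theta\le\nu$. Put
\[
H=\{1,\dots,h\},\qquad P=\{h+1,\dots,m\},\qquad T=\{m+1,\dots,n\}.
\]
Suppose that $\lambda_i\ge\nu$ on $H$, that $\theta<\lambda_i\le\nu$ on $P$, and that $\lambda_i\le\theta$ on $T$. Let $Y\succeq0$ have rank at most $k$ and satisfy $\FN{U_P\tp(Y-X)U_P}\le\xi\le\theta$. Then, for every $\zeta\in[0,\nu]$,
\[
\FN{Y-X}^2\ge\sum_{i=k+1}^m(2\nu\lambda_i-\lambda_i^2)+2(\zeta-\theta)\tr(U_T\tp YU_T)-\sum_{i=h+1}^k(\zeta-\lambda_i)_+^2-2\nu\xi\sqrt{|P|}.
\]
\end{lemma}

The proof is in the Appendix.

\section{Rounding with Independent Signs}\label{sec:signs}

Algorithm 1 solves the relaxation, keeps the top $k$ eigenvectors, and restores the diagonal with noise in the cheapest columns.

\begin{framed}
\noindent\textbf{Algorithm 1: Rounding with independent signs.}\\
\textbf{Input:} an instance of Definition~\ref{def:prob}. \textbf{Output:} a feasible $Z\in\R^{n\times k}$.
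\begin{enumerate}
\item Let $X$ minimize $F$ over $\cK$.
\item Let $G=[v_1,\dots,v_k]$ and $w_a=(\tau(X)-\lambda_a)_+$ for $a\le k$.
\item Return $\mathrm{Complete}(X,G,w)$.
\end{enumerate}
\end{framed}

\begin{theorem}\label{thm:const}
Let $\varphi=\min_{X\in\cK}F(X)$. Algorithm 1 has a deterministic polynomial-time implementation whose output satisfies
\[
\varphi\le\OPT\le f(ZZ\tp)\le(2+\sqrt2)\,\varphi .
\]
\end{theorem}

Thus one convex program gives both a solution and a lower bound that certifies its quality. In terms of the unsquared error, the ratio is less than $1.85$.

\begin{proof}
By Lemma~\ref{lem:env}, $\varphi\le F(X^*)=\OPT$. Steps 2 and 3 can be applied to any $X\in\cK$. We have $GG\tp\preceq X$ and $\FN{X-GG\tp}=\sigma$, and the weights sum to $t=\tr(X-GG\tp)$. Lemmas~\ref{lem:env} and~\ref{lem:complete} therefore give
\begin{equation}\label{eq:basic}
\E f(ZZ\tp)\le\big(\sqrt{f(X)}+\sigma\big)^2+\Gamma+\sigma^2 .
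\end{equation}
Since $\sigma^2\le\Gamma$, the right side is at most
\[
f(X)+2\sqrt{f(X)\,\Gamma}+3\Gamma\le(2+\sqrt2)\big(f(X)+\Gamma\big).
\]
The last step holds because $2+\sqrt2$ is the largest eigenvalue of $\left(\begin{smallmatrix}1&1\\1&3\end{smallmatrix}\right)$.

The rows of $Z$ are independent and each takes at most $2k$ values. Every term of $f(ZZ\tp)$ depends on at most two rows. Hence the method of conditional expectations finds an outcome that is no worse than the expectation.
\end{proof}

\section{Rounding with Random Projections}\label{sec:proj}

The loss in~\eqref{eq:basic} comes from $\sigma$: independent noise does not reproduce the off-diagonal entries of the discarded part of $X$. A random projection does reproduce them in expectation. We apply a separate projection to each group of nearly equal eigenvalues, which keeps the variance close to $\Gamma$.

Theorem~\ref{thm:const} estimates $\OPT$ within a constant factor. We will later rescale the instance so that $\OPT$ is slightly less than $1$, and we state the next result on that scale.

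\begin{framed}
\noindent\textbf{Algorithm 2: Rounding with random projections.}\\
\textbf{Input:} $X\in\cK$ with $t(X)>0$, and $\eps$. \textbf{Output:} a feasible $Z\in\R^{n\times k}$.
\begin{enumerate}
\item Let $\tau=\tau(X)$, $p_i=\lambda_i/\tau$ and $q=\eps^{-2}$. Keep the column $v_i$ for each $i$ with $p_i\ge1$.
\item For $j=1,\dots,q$, let $W_j=\{i:(1+\eps)^{-j}\le p_i<(1+\eps)^{1-j}\}$.
\item For each nonempty window $W=W_j$, let $d=|W|$, let $\bar p$ be the average of $p_i$ on $W$, and let $r=\lfloor d\bar p\rfloor$. Independently draw a uniformly random $Q\in\R^{d\times r}$ with orthonormal columns, and add the block $\bar p^{-1/2}V_WQ$.
\item Add zero columns to obtain $G\in\R^{n\times k}$. Give these columns weight $\tau$ and all others weight $0$.
\item Return $\mathrm{Finish}(X,G,w)$.
\end{enumerate}
\end{framed}

\begin{theorem}\label{thm:proj}
Let $X\in\cK$ satisfy $F(X)\le1$, $t(X)>0$ and $\tau(X)\le\eps^4$. Conditionally on an event of probability at least $1-\eps$, the output of Algorithm 2 satisfies $\E f(ZZ\tp)\le1+O(\eps)$.
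\end{theorem}

So the relaxation is nearly exact whenever its water level is small compared with the error.

\begin{proof}
We verify~\eqref{eq:good}. Let $T$ be the set of indices with $p_i<(1+\eps)^{-q}$. On $T$ we have $p_i\le\eps^2$. Note that $\Gamma=\tau^2\sum_{p_i<1}p_i(1-p_i)\le1$.

\emph{Number of columns.} By the definition of $\tau$, the sum $\sum_{p_i<1}p_i$ equals the number of indices $i\le k$ with $p_i<1$. The number of zero columns is therefore
\[
s=\sum_{i\in T}p_i+\sum_W(d\bar p-r),\qquad\text{and}\qquad 0\le s\le\sum_{i\in T}p_i+q .
\]
The expected Gram matrix of the block for $W$ is $\frac r{d\bar p}V_WV_W\tp$, which has trace $r\tau$. Hence $\E GG\tp\preceq X$, and $\tr(X-\E GG\tp)=s\tau$ is the sum of the weights. Also $\kappa=s\tau^2$.

\emph{Bias.} We have $\FN{V_WV_W\tp}\le\tau\sqrt{d\bar p}$ and $1-\frac r{d\bar p}\le\min\{1,\frac1{d\bar p}\}$. So each window contributes at most $\tau^2$ to $\beta^2$, and
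\[
\beta^2\le q\tau^2+\tau^2\sum_{i\in T}p_i^2\le\eps^6+2\eps^2\Gamma=O(\eps^2).
\]

\emph{Variance.} Fix a window and let $p_{\max}$ be its largest $p_i$. Since $\|V_W\|_2^2/\bar p\le(1+\eps)\tau$, the window contributes at most $(1+\eps)^2\tau^2\,r(1-r/d)$ to $\rho$. Moreover,
\begin{align*}
r(1-r/d)&\le d\bar p(1-\bar p)+1=\sum_{i\in W}p_i(1-p_i)+\sum_{i\in W}(p_i-\bar p)^2+1\\
&\le(1+\eps)\sum_{i\in W}p_i(1-p_i)+1 .
\end{align*}
In the last step we used $\sum(p_i-\bar p)^2\le\sum(p_{\max}-p_i)^2$, together with $p_{\max}-p_i\le\eps p_i$ and $p_{\max}-p_i\le1-p_i$. On $T$ we have $p_i\le(1+\eps)p_i(1-p_i)$. Adding up,
\[
\rho+\kappa\le(1+\eps)^3\Gamma+O(q\tau^2)\le\Gamma+O(\eps).
\]
Thus $f(X)+\rho+\kappa\le1+O(\eps)$.

\emph{Row lengths.} Let $r\ge1$, and let $x$ be a row of $V_W$. The corresponding row of the block has squared length $x\tp QQ\tp x/\bar p$. Its mean is $r\|x\|^2/(d\bar p)$ and its variance is at most $2r\|x\|^4/(d\bar p)^2$. The ratios of variance to mean sum to at most $2\FN{V_W}^2/(d\bar p)=2\tau$. Hence $\omega\le2q\tau\le2\eps^2$. We may take $\Lambda=2\tau$, so $\Lambda\omega=O(\eps^6)$. Lemma~\ref{lem:finish} completes the proof.
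\end{proof}

\section{An Approximation Scheme by Branching}\label{sec:scheme}

Fix the parameters
\[
\theta=\eps^6,\qquad\Theta=2\eps^{-6},\qquad\ell=\eps^{-13},\qquad L=2\eps^{-23},\qquad\eta=\eps^{25}.
\]
Call $X\in\cK$ \emph{hard} if $F(X)\le1$, $\tau(X)>\eps^4$ and $\lambda_{k+1}(X)>\theta$. By Lemma~\ref{lem:env}, a hard matrix satisfies
\begin{equation}\label{eq:hard}
t(X)\le\eps^{-4},\qquad\lambda_{k+1}(X)\le1 .
\end{equation}

We attach the following data to a hard matrix. Let $m$ be the number of eigenvalues greater than $\theta$, so that $1\le m-k\le\eps^{-10}$. A \emph{plateau} is a set of indices $\{j-L+1,\dots,j\}\subseteq\{1,\dots,k\}$ with
\[
\lambda_j\le\Theta\qquad\text{and}\qquad\lambda_{j-L+1}\le\lambda_j+\theta .
\]
If there is a plateau, let $h$ be the largest possible $j$, and let $\nu=\lambda_h$. Otherwise let $h$ be the number of eigenvalues greater than $\Theta$, and let $\nu=\Theta$.

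In both cases $h\le k$, and the sets $H,P,T$ of Lemma~\ref{lem:lower} satisfy its hypotheses on the eigenvalues. Any $L$ consecutive indices in $\{h+1,\dots,k\}$ have eigenvalues in $[0,\Theta]$ with spread greater than $\theta$. Hence
\begin{equation}\label{eq:psize}
|P|\le L(\Theta/\theta+1)+\eps^{-10}=O(\eps^{-35}),\qquad\nu\eta\sqrt{|P|}=O(\eps).
\end{equation}

Algorithm 3 rounds a hard matrix $X$ using the data of a nearby hard matrix $X_0$. In that algorithm and its analysis, $\lambda_i,h,m,\nu$ belong to $X_0$. The eigenvalues of $X$ are denoted by $\mu_i$, and the vectors $v_i$ belong to $X$.

\begin{framed}
\noindent\textbf{Algorithm 3: Rounding into a plateau.}\\
\textbf{Input:} hard matrices $X_0,X$ such that $X_0$ has a plateau and $\FN{X-X_0}\le\eta$.\\
\textbf{Output:} a feasible $Z\in\R^{n\times k}$.
\begin{enumerate}
\item Start with $G=[v_1,\dots,v_k]$. Let $\bar\nu=\nu+2\theta$. Choose disjoint subsets $B_*,B_{k+1},\dots,B_m$ of $\{h-L+1,\dots,h\}$, each of size $\ell$.
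\item For $i=k+1,\dots,m$, let $a=\mu_i/\bar\nu$, $c=\sqrt{1-a}$ and $\alpha=(1-a/\ell)^{-1/2}$. Independently draw a uniform $s\in\{\pm\ell^{-1/2}\}^\ell$, and replace the columns $V=V_{B_i}$ of $G$ by
\[
M=\alpha V(I-ss\tp)+(\alpha c\,Vs+v_i)\,s\tp .
\]
\item Let $t'=\sum_{i>m}\mu_i$. Let $\zeta$ be the largest number in $[\lambda_k,\nu]$ with $\sum_{i=h+1}^k(\zeta-\lambda_i)_+\le t'$. Set $w_i=(\zeta-\lambda_i)_+$ for $h<i\le k$. Divide the rest of $t'$ equally among the columns in $B_*$. All other weights are zero.
\item Return $\mathrm{Finish}(X,G,w)$.
\end{enumerate}
\end{framed}

\begin{lemma}\label{lem:plateau}
Algorithm 3 constructs a random factor of $X$ with $\beta=O(\eps)$, $\omega=O(\eps^9)$, $\Lambda\omega=O(\eps^3)$, and
\[
\rho+\kappa\le\sum_{i=k+1}^m(2\nu\lambda_i-\lambda_i^2)+2\zeta t'-\sum_{i=h+1}^k(\zeta-\lambda_i)_+^2+O(\eps).
\]
\end{lemma}
\begin{proof}
The subsets in Step 1 exist because $(m-k+1)\ell\le L$. By Hoffman--Wielandt, $\|\mu-\lambda\|\le\eta\le\theta$. Thus $\mu_j\le\bar\nu$ for all $j>h-L$. In particular $0\le a\le1$ and $\alpha^2\le2$.

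\emph{Mean.} Expanding the block in Step 2 gives
\begin{equation}\label{eq:gram}
MM\tp=\alpha^2VV\tp+v_iv_i\tp-\alpha^2a\,Vss\tp V\tp+\alpha c\,\big(Vsv_i\tp+v_is\tp V\tp\big).
\end{equation}
Since $\E s=0$ and $\E ss\tp=I/\ell$, we get $\E MM\tp=VV\tp+v_iv_i\tp$. Consequently $X-\E GG\tp=\sum_{i>m}v_iv_i\tp$, which has trace $t'$. By~\eqref{eq:hard}, $\beta^2\le(\theta+\eta)t'\le2\eps^2$.

\emph{Variance.} The last two terms of~\eqref{eq:gram} are orthogonal, because $V\tp v_i=0$. Also $\|Vs\|^2\le\bar\nu$. So this block contributes at most
\[
\alpha^4a^2\bar\nu^2+2\alpha^2(1-a)\bar\nu\mu_i\le\alpha^4(2\bar\nu\mu_i-\mu_i^2)
\]
to $\rho$. Now $\alpha^4=1+O(1/\ell)$, $\bar\nu=O(\eps^{-6})$ and $\sum_{i>k}\mu_i\le\eps^{-4}$. Dropping the factor $\alpha^4$ therefore changes the total by $O(\eps^3)$. Replacing $\bar\nu$ by $\nu$ changes it by $O(\eps^2)$. Replacing $\mu_i$ by $\lambda_i$ changes it by at most $2\nu\eta\sqrt{|P|}=O(\eps)$. Hence
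\[
\rho\le\sum_{i=k+1}^m(2\nu\lambda_i-\lambda_i^2)+O(\eps).
\]

\emph{Noise.} For $h<i\le k$ we have $2\lambda_iw_i+w_i^2=2\zeta w_i-(\zeta-\lambda_i)_+^2$ and $\mu_i\le\lambda_i+\eta$. Let $b$ be the total weight on $B_*$. It is positive only if $\zeta=\nu$, and it contributes at most $2\bar\nu b+b^2/\ell$ to $\kappa$. Therefore
\[
\kappa\le2\zeta t'-\sum_{i=h+1}^k(\zeta-\lambda_i)_+^2+2\eta t'+4\theta t'+t'^2/\ell ,
\]
and the last three terms are $O(\eps^2)$.

\emph{Row lengths.} Let $y$ be a row of $V$ and $x$ the corresponding entry of $v_i$. By~\eqref{eq:gram}, that row of $M$ has squared length
\[
\alpha^2\|y\|^2+x^2-\alpha^2a\ip ys^2+2\alpha c\,x\ip ys ,
\]
with mean $\|y\|^2+x^2$. The two random terms are uncorrelated, and $\Var\ip ys^2\le2\|y\|^4/\ell^2$. So the ratio of variance to mean is at most $8a^2\|y\|^2/\ell^2+8x^2/\ell$. Summing over the rows, with $\FN V^2\le\ell\bar\nu$, gives at most $16\mu_i/\ell$. Hence $\omega\le16\eps^9$.

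Finally $\|M\|_2\le(\alpha+1)\sqrt{\bar\nu}$, and different blocks have orthogonal column spaces. We may take $\Lambda=6\bar\nu=O(\eps^{-6})$.
\end{proof}

We can now state the complete algorithm. Rescaling an instance by $R$ means dividing $C$ and $\cK$ by $\sqrt R$. This divides $f$, $\Gamma$ and $\OPT$ by $R$, and preserves (P1)--(P3).

\begin{framed}
\noindent\textbf{Algorithm 4: The approximation scheme.}\\
\textbf{Input:} an instance of Definition~\ref{def:prob}, and $\eps$. \textbf{Output:} a feasible $Z\in\R^{n\times k}$.

\medskip\noindent
Run Algorithm 1 and record its output. Stop if $\varphi=0$. For each $R=(1+\eps)^j\varphi$ with $1\le j\le\log_{1+\eps}4+2$, rescale the instance by $R$ and call $\mathrm{Search}(\{Y\in\cK:F(Y)\le1\},\text{none})$. Return the best recorded solution, on the original scale.

\medskip\noindent
$\mathrm{Search}(\cC,X_0)$:
\begin{enumerate}
\item If $\cC$ is empty, return. Otherwise let $X$ minimize $f$ over $\cC$.
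\item If $t(X)>0$ and $\tau(X)\le\eps^4$, record the output of Algorithm 2 and return.
\item If $\lambda_{k+1}(X)\le\theta$, record the output of Steps 2--3 of Algorithm 1 on $X$ and return.
\item If $X_0$ is given and $\FN{X-X_0}\le\eta$, then record the output of Algorithm 3 provided $X_0$ has a plateau, and return in either case.
\item Let $U_P,U_T$ be the eigenvector matrices attached to the hard matrix $X$. Enumerate all symmetric $|P|\times|P|$ matrices $B$ with entries in $\frac\eta{|P|}\mathbb Z\cap[-2,2]$, and all $\hat t\in(\eta\mathbb Z\cap[0,2\eps^{-4}])\cup\{\infty\}$. For each pair, call $\mathrm{Search}(\cC',X)$ with
\[
\cC'=\big\{Y\in\cC:\ \FN{U_P\tp(Y-X)U_P-B}\le\eta,\ \ \tr(U_T\tp YU_T)\le\hat t\,\big\}.
\]
\end{enumerate}
\end{framed}

\begin{theorem}\label{thm:main}
For each of the problems~\eqref{eq:corr} and~\eqref{eq:sstress}, every symmetric input matrix and every $k<n$, Algorithm 4 runs in time $2^{\poly(1/\eps)}\poly(n)$ and returns a feasible $Z\in\R^{n\times k}$. With probability at least $2/3$,
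\[
f(ZZ\tp)\le(1+O(\eps))\,\OPT .
\]
\end{theorem}

Dividing $\eps$ by an absolute constant gives the ratio $1+\eps$. Independent repetitions increase the success probability, since the objective can be evaluated. The number of convex programs depends only on $\eps$.

\begin{proof}
\emph{Running time.} All the sets $\cC$ are closed and convex. A call that reaches Step 5 and is not the root has $\FN{X-X_0}>\eta$. Lemma~\ref{lem:pyth}, applied to its parent, gives $f(X)>f(X_0)+\eta^2$. Since $0\le f\le1$ on $\cC$, the recursion has depth at most $\eta^{-2}+1$. By~\eqref{eq:psize}, each call has $\exp(O(\eps^{-70}\log(1/\eps)))$ children. So there are $2^{O(\eps^{-121})}$ calls.

\emph{The correct branch.} We may assume $\varphi>0$. By Theorem~\ref{thm:const}, one value of $R$ gives, after rescaling,
\[
(1+\eps)^{-2}\le\OPT\le(1+\eps)^{-1}.
\]
For this value, $X^*$ belongs to the set at the root.

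Suppose that a call with $X^*\in\cC$ reaches Step 5. By Lemma~\ref{lem:pyth}, $\FN{X^*-X}\le1$. Hence some enumerated $B$ satisfies $\FN{U_P\tp(X^*-X)U_P-B}\le\eta/2$. Let $t^*=\tr(U_T\tp X^*U_T)$. If $t^*\le\eps^{-4}$, choose $\hat t\in[t^*+\eta,t^*+2\eta]$; otherwise choose $\hat t=\infty$. The resulting child contains $X^*$.

Following these choices, we reach a call with $X^*\in\cC$ that returns in Step 2, 3 or 4. We claim that it records a solution with $\E f(ZZ\tp)\le1+O(\eps)$, conditionally on an event of probability at least $1-\eps$.

\emph{Steps 2 and 3.} For Step 2 the claim is Theorem~\ref{thm:proj}. In Step 3, either $t(X)=0$, or $\tau(X)>\eps^4$ and hence $t(X)\le\eps^{-4}$. In both cases $\sigma^2\le\theta\,t(X)\le\eps^2$. Inequality~\eqref{eq:basic} then gives $\E f(ZZ\tp)\le F(X)+2\eps+2\eps^2$.

\emph{Step 4.} Here $X$ and $X_0$ are both hard. Let $\lambda_i,h,m,\nu,U_P,U_T,t^*$ refer to the parent $X_0$. Since $X\in\cC$ and $\FN{X-X_0}\le\eta$, the chosen $B$ has $\FN B\le2\eta$. It follows that
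\[
\FN{U_P\tp(X^*-X_0)U_P}\le3\eta .
\]
So Lemma~\ref{lem:lower} applies to $X_0$ and $Y=X^*$ with $\xi=3\eta$. By~\eqref{eq:psize}, its last term is $O(\eps)$.

Suppose first that $X_0$ has no plateau. Then $\nu=\Theta$, and the lemma with $\zeta=\theta$ gives
\[
\FN{X^*-X_0}^2\ge\Theta\lambda_{k+1}-O(\eps)\ge2-O(\eps).
\]
This contradicts $\FN{X^*-X_0}\le1$. Hence $X_0$ has a plateau and Algorithm 3 is run. Let $t'$ and $\zeta$ be the numbers it computes, and note that $\theta<\lambda_k\le\zeta\le\nu$.

We next show that $t'\le t^*+2\eta$. If $\hat t$ is finite, Ky Fan's inequality gives $t'\le\tr(U_T\tp XU_T)\le\hat t$. Otherwise $t'\le\eps^{-4}<t^*$ by~\eqref{eq:hard}. Consequently
\[
2(\zeta-\theta)t^*\ge2\zeta t'-2\theta t'-4\nu\eta\ge2\zeta t'-O(\eps).
\]
Comparing Lemma~\ref{lem:lower} with Lemma~\ref{lem:plateau} term by term, we obtain
\[
\rho+\kappa\le\FN{X^*-X_0}^2+O(\eps)\le\FN{X^*-X}^2+O(\eps).
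\]
By Lemma~\ref{lem:pyth}, $f(X)+\rho+\kappa\le f(X^*)+O(\eps)\le1+O(\eps)$. The other conditions in~\eqref{eq:good} hold by Lemma~\ref{lem:plateau}. Lemma~\ref{lem:finish} now proves the claim.

\emph{Success probability.} The variable $f(ZZ\tp)-\OPT$ is nonnegative and has conditional expectation $O(\eps)$. By Markov's inequality it is $O(\eps)$ with probability at least $\frac34(1-\eps)\ge\frac23$. Since $\OPT\ge1-2\eps$, the theorem follows.
\end{proof}

\paragraph{Discussion.}
The standard reduction from Max-Cut shows that the scheme for~\eqref{eq:corr} cannot be fully polynomial. Take $k=1$, and let $-C$ be the adjacency matrix of a graph with edge set $E$. A sign vector that cuts $c$ edges has objective $n^2+6|E|-8c$, an integer of size at most $4n^2$. A ratio of $1+1/(5n^2)$ would therefore find a maximum cut.

\section{Conclusions}

We have shown that the nearest low-rank correlation matrix and the nearest Euclidean distance matrix of a given embedding dimension can be approximated to any fixed relative accuracy in polynomial time, uniformly in the dimension. Beyond the ability to optimize over $\cK$, the algorithms use only properties (P1)--(P3). They apply, for example, to any prescribed positive diagonal.

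The polynomial in the exponent of Theorem~\ref{thm:main} is large, and we have not tried to reduce it. Algorithm 1 is the practical one, although we have not evaluated it experimentally. It remains open to find the right dependence on $\eps$ and to derandomize the scheme. Our proofs do not cover general entrywise weights or the loss on unsquared distances.

\appendix
\section*{Appendix}

\subsection*{Proof of Lemma~\ref{lem:env}}

If $\rank X\le k$, then $\tau=\lambda_k$ and every term of $\Gamma$ vanishes. In general $\lambda_i\le\tau$ for $i>k$, so
\[
\Gamma=\sum_{i\le k}\lambda_iw_i+\tau t-\sigma^2 .
\]
Also $2\lambda_iw_i+w_i^2=(\lambda_i+\tau)w_i$ and $\sum_{i\le k}w_i=t$. This proves the stated identity. Next, $\sigma^2\le\lambda_kt\le\sum_{i\le k}\lambda_iw_i$, which gives $\sigma^2\le\tau t\le\Gamma$.

For convexity, put $y_i=\lambda_i+w_i=\max(\lambda_i,\tau)$ for $i\le k$. By the identity, $\|y\|^2=\FN X^2+\Gamma$. We claim that
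\begin{equation}\label{eq:dual}
\|y\|^2=\max_{M\succeq0}\Big\{2\ip MX-\sum_{i\le k}\lambda_i(M)^2\Big\}.
\end{equation}
The vector $y$, padded with zeros, majorizes $\lambda$. Summation by parts therefore gives
\[
\ip MX\le\sum_i\lambda_i(M)\lambda_i\le\sum_{i\le k}\lambda_i(M)y_i ,
\]
so the maximum is at most $\|y\|^2$. The matrix $M=\sum_{i=1}^n\max(\lambda_i,\tau)u_iu_i\tp$ has $\ip MX=\sum_{i\le k}y_i\lambda_i+\tau t=\|y\|^2$, and attains this value.

Hence $\FN X^2+\Gamma(X)$ is a maximum of affine functions of $X$. The quadratic $f(X)-\FN X^2$ is convex on $\cK$ by (P2). Their sum is $F$.\qed

\subsection*{Proof of Lemma~\ref{lem:complete}}

Row $i$ of $Z$ has squared length $X_{ii}$, so $Z$ is feasible by (P3). By (P1),
\[
f(ZZ\tp)=\FN{\cA X-C+(ZZ\tp-X)}^2 .
\]
This proves the lemma if $s:=\sum_ir_i$ is zero, so let $s>0$.

Write row $i$ of $Z$ as $g_i+\xi_i$, where $g_i$ is row $i$ of $G$. The vectors $\xi_i$ are independent, have mean zero, and have covariance $(r_i/s)W$, where $W=\diag(w)$. Hence $\E(ZZ\tp-X)=\off(GG\tp-X)$.

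For $i\ne j$, the fluctuation of entry $(i,j)$ is $\ip{\xi_i}{g_j}+\ip{g_i}{\xi_j}+\ip{\xi_i}{\xi_j}$. These three terms are uncorrelated, so its variance is
\[
\frac{r_i}s\,g_j\tp Wg_j+\frac{r_j}s\,g_i\tp Wg_i+\frac{r_ir_j}{s^2}\tr W^2 .
\]
The sum over $i\ne j$ is at most $2\sum_a\|G^{(a)}\|^2w_a+\sum_aw_a^2$. Adding the squared norm of the mean gives the result.\qed

\subsection*{Proof of Lemma~\ref{lem:finish}}

Let the rescaling change $G'$ to $G'+N$, and let $\hat G$ be the resulting factor. Its row deficits are $X_{ii}-\E\|G_{(i)}\|^2\ge0$, and they sum to $\sum_aw_a$. The columns with positive weight are unchanged. Thus Lemma~\ref{lem:complete} applies to $\hat G$, and its last term is $\kappa$.

For $x\ge0$ and $y>0$ we have $(\sqrt x-\sqrt y)^2\le(x-y)^2/y$. Applying this to each row gives $\E\FN N^2\le\omega$. So the event $\mathcal E=\{\FN N^2\le\omega/\eps\}$ has probability at least $1-\eps$. On this event,
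\[
\FN{\hat G\hat G\tp-GG\tp}\le2\|G'\|_2\FN N+\FN N^2\le\delta:=2\sqrt{\Lambda\omega/\eps}+\omega/\eps .
\]
Let $A=\FN{\cA X-C+\off(GG\tp-X)}$. For each $G$ in $\mathcal E$, Lemma~\ref{lem:complete} gives
\[
\E[f(ZZ\tp)\mid G]\le(A+\delta)^2+\kappa\le\big(\sqrt{A^2+\kappa}+\delta\big)^2 .
\]
Separating the mean from the fluctuation shows that $\E A^2\le(\sqrt{f(X)}+\beta)^2+\rho$. Moreover, $\E[A^2\mid\mathcal E]\le\E A^2/(1-\eps)$. Minkowski's inequality finishes the proof.\qed

\subsection*{Proof of Lemma~\ref{lem:lower}}

Work in the eigenbasis of $X$. Write $Y=SS\tp$ with $S\in\R^{n\times k}$, and split $S$ into the row blocks $S_H,S_P,S_T$. Define three positive semidefinite $k\times k$ matrices by
\[
A=S_H\tp S_H,\qquad B=S_P\tp S_P,\qquad E=S_T\tp S_T .
\]
Then $\tr E=\tr(U_T\tp YU_T)$. The off-diagonal blocks of $X$ vanish, so
\begin{equation}\label{eq:blocks}
\FN{Y-X}^2\ge\FN{Y_{HH}-X_{HH}}^2+\FN{Y_{TT}-X_{TT}}^2+2\ip AB+2\ip{A+B}E .
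\end{equation}

Let $\alpha_1\ge\dots\ge\alpha_k$ be the eigenvalues of $A$. The first $h$ are the eigenvalues of $Y_{HH}$, and the others are zero. By Hoffman--Wielandt and $X_{HH}\succeq\nu I$,
\[
\FN{Y_{HH}-X_{HH}}^2\ge\sum_{a\le h}(\nu-\alpha_a)_+^2 .
\]
Since $X_{TT}\preceq\theta I$, we have $\FN{Y_{TT}-X_{TT}}^2\ge\FN E^2-2\theta\tr E$. Put $N=\zeta I-A-B$. As $E\succeq0$,
\[
\FN E^2+2\ip{A+B}E=2\zeta\tr E+\FN E^2-2\ip NE\ge2\zeta\tr E-\FN{N_+}^2 .
\]

Let $\beta_1\le\dots\le\beta_k$ be the eigenvalues of $B$. The function $g(x)=x^2-(\zeta-x)_+^2$ is convex. Lidskii's inequality gives
\[
2\ip AB-\FN{N_+}^2=\tr g(A+B)-\FN A^2-\FN B^2\ge\sum_{a=1}^k\big[2\alpha_a\beta_a-(\zeta-\alpha_a-\beta_a)_+^2\big].
\]
For all $\alpha,\beta\ge0$ and $\zeta\le\nu$ we have
\[
(\nu-\alpha)_+^2+2\alpha\beta-(\zeta-\alpha-\beta)_+^2\ge2\nu\beta-\beta^2 .
\]
It suffices to check this for $\zeta=\nu$. It is then an equality if $\alpha+\beta\le\nu$. Otherwise it follows from $(\nu-\alpha)_+^2\ge2\beta(\nu-\alpha)-\beta^2$. Substituting these bounds in~\eqref{eq:blocks} yields
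\begin{equation}\label{eq:slots}
\FN{Y-X}^2\ge\sum_{a\le h}(2\nu\beta_a-\beta_a^2)-\sum_{a>h}(\zeta-\beta_a)_+^2+2(\zeta-\theta)\tr E .
\end{equation}

It remains to identify the $\beta_a$. The eigenvalues of $Y_{PP}=S_PS_P\tp$ are within Euclidean distance $\xi$ of $(\lambda_i)_{i\in P}$. They are positive, because $\lambda_i>\theta\ge\xi$. Thus $|P|\le k$, and the list $\beta_1,\dots,\beta_k$ consists of $k-|P|$ zeros followed by approximations to $\lambda_m,\lambda_{m-1},\dots,\lambda_{h+1}$.

Now $h-(k-|P|)=m-k$. So the nonzero $\beta_a$ with $a\le h$ correspond to $\lambda_m,\dots,\lambda_{k+1}$, and those with $a>h$ correspond to $\lambda_k,\dots,\lambda_{h+1}$. All these numbers lie in $[0,2\nu]$. On that interval, both $2\nu x-x^2$ and $(\zeta-x)_+^2$ are $2\nu$-Lipschitz. Replacing the $\beta_a$ by the $\lambda_i$ therefore changes~\eqref{eq:slots} by at most $2\nu\xi\sqrt{|P|}$.\qed

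\subsection*{Finite Precision}

Optimal factors can be irrational, so in the bit model we allow an additive error $\gamma\in(0,1)$. Let $b$ be the input length plus $\log(1/\gamma)$. Below, ``negligible'' means at most $2^{-\poly(b,1/\eps)}$ for a sufficiently large polynomial.

By (P2), the relevant sublevel sets of $F$ have radius $2^{\poly(b)}$. The maximizer in~\eqref{eq:dual} supplies subgradients, so the ellipsoid method~\cite{GLS} minimizes $F$ to negligible error. If $\varphi\le\gamma/4$, Algorithm 1 already has error at most $\gamma$. Otherwise all rescaling factors have logarithm $\poly(b)$, and they may be replaced by nearby rational numbers.

On the branch followed in the proof of Theorem~\ref{thm:main}, the matrix $X^*$ satisfies $F\le1$ with slack at least $\eps/2$, and every added constraint with slack at least $\eta/2$. Move $X^*$ slightly towards a relative interior point of $\cK$, namely a multiple of $I$ or of $I-\one\one\tp/n$. This shows that $\cC$ contains a ball of radius $2^{-\poly(b,1/\eps)}$ in the affine hull of $\cK$. The ellipsoid method therefore finds a point of $\cC$ whose objective is negligibly larger than the minimum. By Lemma~\ref{lem:pyth} this point is negligibly far from the exact minimizer, so that lemma holds for it up to a negligible error. Calls in which the method finds no point are discarded, and the depth is capped at $2\eta^{-2}$.

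Eigendecompositions are computed with negligible backward error, and all case distinctions are made on the computed eigenvalues. The proofs use only the resulting inequalities, and never the stability of individual eigenvectors. Negligible errors are absorbed by their $O(\eps)$ terms, and the random choices are sampled to negligible accuracy. For~\eqref{eq:corr}, each output row is finally moved to a nearby rational unit vector. Theorems~\ref{thm:const} and~\ref{thm:main} thus hold with an extra additive $\gamma$, in time $\poly(b)$ and $2^{\poly(1/\eps)}\poly(b)$ respectively.

\end{document}
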